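\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bG}{\overline{\Gamma}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Standing assumption}
\newtheorem{facts}[theorem]{Facts}
\numberwithin{equation}{section}

\begin{document}

\title[Fillings in pinched negative curvature]{CAT$(0)$ and CAT$(-1)$ fillings of pinched negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
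We extend the filling theorem of Fujiwara and Manning from real hyperbolic manifolds with toral cusps to cusped manifolds and orbifolds of pinched negative curvature, with arbitrary normal subgroups of the cusp groups as filling kernels. Above an explicit length, equal to $2\pi$ for real and complex hyperbolic lattices, every filling is relatively CAT$(-1)$. It is CAT$(0)$ exactly when the filled cusp groups are virtually abelian, and CAT$(-1)$ exactly when they are virtually cyclic.

For sufficiently long fillings, the CAT$(0)$ space can be taken to be the completion of a negatively curved Riemannian manifold of the original dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gromov--Thurston $2\pi$ theorem \cite{BlHo} gives a negatively curved metric on a Dehn filling of a cusped hyperbolic $3$--manifold, provided the filling slopes are longer than $2\pi$. Its group-theoretic counterpart \cite{GM,Os} applies to every relatively hyperbolic group, but yields only coarse negative curvature. This paper is about when a true curvature bound survives filling.

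We call a group \emph{CAT$(\kappa)$} if it acts geometrically (properly, cocompactly and isometrically) on a proper CAT$(\kappa)$ space. Following \cite{FM}, a proper isometric action is \emph{geometrically finite} if it is cocompact outside an invariant family of disjoint horoballs, and the quotient is quasi-isometric to a wedge of rays. The horoball stabilizers are the \emph{peripheral} subgroups. A group with such an action on a proper CAT$(-1)$ space is \emph{relatively CAT$(-1)$}.

Fujiwara and Manning ask whether filling preserves the class of relatively CAT$(-1)$ groups, and the class of CAT$(0)$ groups with isolated flats \cite[Questions 1.1 and 1.2]{FM}. Their main theorem \cite[Theorem 2.7]{FM} treats real hyperbolic manifolds with toral cusps, filled along direct summands of the cusp groups. In their last section they single out complex and quaternionic hyperbolic manifolds as a much harder case. We settle that case, and more generally the case of pinched negative curvature, for all filling kernels that are long enough.

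An example shows the difficulty. Let the cusp group be the Heisenberg group $\langle x,y,z\rangle$, with $z=[x,y]$ central, and let the kernel be $\langle y^j,z^j\rangle$. The filling should collapse the fibers of a torus bundle over a circle. The monodromy is unipotent of infinite order, so it preserves no metric on the torus. Thus the model of \cite{FM}, a warped product with this torus as a factor, is unavailable.

We get around this in two ways. The first uses the whole noncompact cover of the cusp cross-section as a factor, and recovers local compactness by passing to a convex subset. This gives explicit constants but raises the dimension. The second keeps the dimension, and makes the metric curved enough near the collapsed fibers to absorb their twisting.

\subsection{Outline}
Section \ref{s:results} states the results and compares them with earlier work. Section \ref{s:prelim} collects the tools we quote. In Section \ref{s:cusp} we prepare a cusp for filling and reduce the problem to building a suitable plug. The two plugs are built in Sections \ref{s:first} and \ref{s:second}. Section \ref{s:questions} describes what remains open.

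\section{Statements of results}\label{s:results}

\subsection{Cusps and fillings}

\begin{assumption}\label{standing}
$X$ is a complete simply connected Riemannian manifold of dimension $n\ge2$, with sectional curvature in $[-a^2,-1]$. The discrete group $\Gamma$ of isometries preserves a nonempty family of disjoint closed horoballs, and acts cocompactly on the complement $X_0$ of their interiors.
\end{assumption}

This covers all noncompact complete finite volume manifolds of pinched negative curvature, and all nonuniform lattices of isometries of rank one symmetric spaces. Torsion is allowed. Let $B_1,\dots,B_m$ represent the orbits of horoballs, and let $P_i$ stabilize $B_i$. Then $P_i$ is cocompact on $\partial B_i$, so it is finitely generated, and it is virtually nilpotent by the Margulis lemma \cite{BGS}.

\begin{definition}[Filling, length]
Given normal subgroups $N_i\lhd P_i$, let $K$ be their normal closure in $\Gamma$. The \emph{filling} is $\bG=\Gamma/K$, and we put $Q_i=P_i/N_i$. The \emph{length} $\ell(N_i)$ is the infimum of the distances from $x$ to $\gamma x$, measured in $\partial B_i$, over $x\in\partial B_i$ and $1\neq\gamma\in N_i$. The trivial group has infinite length.
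\end{definition}

Any given lower bound on $\ell(N_i)$ holds once $N_i$ avoids a suitable finite set of nontrivial elements. So ``sufficiently long'' has the same meaning here as in \cite{GM,Os}.

\begin{definition}\label{d:const}
Put $\ell_X=2\pi\Lambda^{(a-1)/2}$, where $a$ and $\Lambda$ are as follows.
\[
\begin{array}{l|c|c|c}
X & a & \Lambda & \ell_X\\ \hline
\text{real hyperbolic} & 1 & 1 & 2\pi\\
\text{complex hyperbolic} & 2 & 1 & 2\pi\\
\text{quaternionic or Cayley hyperbolic} & 2 & 16/11 & 8\pi/\sqrt{11}<7.6\\
\text{any other, with } a^2\le2 & a & 1 & 2\pi\\
\text{any other, with } a^2>2 & a & a^2-1 & 2\pi(a^2-1)^{(a-1)/2}
\end{array}
\]
\end{definition}

\subsection{Main results}

\begin{theorem}\label{t:main}
Assume \ref{standing}, and suppose $\ell(N_i)>\ell_X$ for all $i$. Then each $Q_i$ embeds in $\bG$, and the following hold.
\begin{enumerate}
\item $\bG$ is relatively CAT$(-1)$, with the infinite $Q_i$ as peripheral subgroups.
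\item $\bG$ is CAT$(0)$ if and only if every $Q_i$ is virtually abelian. In that case it is CAT$(0)$ with isolated flats.
\item $\bG$ is CAT$(-1)$ if and only if every $Q_i$ is finite or virtually $\Z$.
\end{enumerate}
Up to scale, the spaces constructed contain a neighborhood of $X_0/K$, with its original Riemannian metric, as an open subset.
\end{theorem}

These spaces generally have dimension greater than $n$. At the cost of an inexplicit length bound, we get the full analogue of \cite[Theorem 2.7]{FM}.

\begin{theorem}\label{t:dim}
Assume \ref{standing}. There are $\ell',\kappa>0$ with the following property. Suppose that $\ell(N_i)>\ell'$ and that $Q_i$ is virtually $\Z^{k_i}$, for all $i$. Then $X/K$ is a manifold, and it has a $\bG$--invariant Riemannian metric such that:
\begin{enumerate}
\item The curvature is at most $-\kappa$, and the metric on $X_0/K$ is the original one.
\item The completion $Y$ is obtained by adding a convex copy of $\E^{k_i}$ for each translate of $B_i/N_i$. It is CAT$(0)$ with isolated flats, and $\bG$ acts on it geometrically.
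\item If every $k_i\le1$, then $Y$ is CAT$(-\kappa)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The following results are the closest earlier ones that we know.
\begin{itemize}
\item For real hyperbolic manifolds with toral cusps, Schroeder \cite{Sc} collapses circles, Mosher and Sageev \cite{MS} collapse whole cusp tori, and Fujiwara and Manning \cite{FM} collapse subtori of any dimension. Theorem \ref{t:main} contains \cite[Corollary 2.11]{FM}, with the same constant.
\item Hummel and Schroeder \cite{HS} close complex hyperbolic cusps by collapsing the central circles, and obtain nonpositively curved manifolds.
\item Kelln and Manning \cite{KM} cone off totally geodesic boundary components of real hyperbolic manifolds.
\item Petrosyan and Sun \cite{PS} study the homology of long fillings in pinched negative curvature by group-theoretic methods.
\end{itemize}
\end{remark}

\begin{remark}\label{r:sharp}
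For real hyperbolic $X$, the constant $2\pi$ cannot be lowered while keeping the last assertion of Theorem \ref{t:main}. A translation in $N_i$ of length less than $2\pi$ gives a closed horocycle in $X_0/K$, with curvature $1$ and length less than $2\pi$. No CAT$(0)$ space contains such a curve \cite{AB06}.

The dimension in Theorem \ref{t:dim} is also optimal when no $N_i$ is trivial. Then $k_i\le n-2$, so $H^n_c(Y;\Z/2)\ne0$, and every proper CAT$(0)$ space with a geometric $\bG$--action is properly homotopy equivalent to $Y$ \cite{On}.
\end{remark}

\section{Preliminaries}\label{s:prelim}

\subsection{Curvature bounds}
We use the Cartan--Hadamard theorem and Reshetnyak's gluing theorem as in \cite[II.4.1, II.11.1]{BH}, together with the following.

\begin{facts}\label{facts}\mbox{}
\begin{enumerate}
\item\label{f:sys} \cite[II.4.16]{BH} Let $\kappa>0$. A Riemannian manifold with cocompact isometry group, curvature at most $\kappa$, and no closed geodesic shorter than $2\pi/\sqrt\kappa$ is CAT$(\kappa)$. In particular, let $N$ be normal in a discrete cocompact group of isometries of a CAT$(\kappa)$ manifold $\Sigma$. If its nontrivial elements move all points at least $2\pi/\sqrt\kappa$, then $\Sigma/N$ is CAT$(\kappa)$.
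\item\label{f:gauss} \cite{AB06} Let $\Sigma$ be a complete connected submanifold of a CAT$(\kappa)$ manifold, with $|\II|\le A$ and $\kappa+A^2>0$. Then $\Sigma$ has curvature at most $\kappa+A^2$ and injectivity radius at least $\pi/\sqrt{\kappa+A^2}$. So it is CAT$(\kappa+A^2)$.
\item\label{f:dev} \cite[III.$\mathcal G$.2.15]{BH} A connected, complete, Hausdorff orbispace (groupoid of local isometries) of curvature at most $\kappa\le0$ is the quotient of a complete CAT$(\kappa)$ space by its fundamental group.
\item\label{f:hull} \cite[Section 2.5]{Bow} In a complete simply connected manifold of pinched negative curvature, the convex hull of a quasiconvex set lies within a bounded distance of that set.
\end{enumerate}
\end{facts}

\subsection{Warped products}
Consider a Riemannian metric $dr^2+\sum f_i(r)^2h_i$ on $I\times\prod M_i$. Every tangent plane has a basis $V=\alpha\partial_r+\sum x_i$, $V'=\sum y_i$, with $x_i,y_i\in TM_i$. Using the norms $h_i$, put
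\[D_{ii}=|x_i\wedge y_i|^2,\qquad D_{ij}=|x_i\otimes y_j-y_i\otimes x_j|^2\quad(i<j).\]
Let $K_i$ be the curvature of $h_i$ on $x_i\wedge y_i$. The standard formulas read
\begin{equation}\label{e:warp}
\begin{aligned}
R(V,V',V',V)&=-\alpha^2\sum_i f_if_i''|y_i|^2-\sum_{i\le j}f_if_i'f_jf_j'D_{ij}+\sum_iK_if_i^2D_{ii},\\
|V\wedge V'|^2&=\alpha^2\sum_i f_i^2|y_i|^2+\sum_{i\le j}f_i^2f_j^2D_{ij}.
\end{aligned}
\end{equation}
We need two singular warped products. Both are covered by the theorem of Alexander and Bishop \cite[Theorem 1.1]{AB04}.

\begin{proposition}\label{p:warp}
Let $L$ be a complete CAT$(1)$ manifold.
\begin{enumerate}
\item \cite[Proposition 4.3]{FM} Let $W$ be proper and CAT$(\kappa)$, with $\kappa\in\{0,-1\}$. Then $[0,\infty)\times_{\cosh r}W\times_{\sinh r}L$ is CAT$(\kappa)$, and $\{r=0\}\cong W$ is convex.
\item If $L$ is compact and $c>0$, then $[0,\infty)\times_{\sinh r}L\times_{ce^r}\E^k$ is CAT$(0)$, and is CAT$(-1)$ if $k\le1$. Along a geodesic, $r$ is convex and the $\E^k$--coordinate is $C^1$.
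\end{enumerate}
\end{proposition}

For (2), take as base the CAT$(-1)$ cone $[0,\infty)\times_{\sinh r}L$. On it, $e^r=\cosh r+\sinh r$ satisfies $\varphi''\ge\varphi$ along unit speed geodesics, which is the hypothesis of \cite{AB04}. The function $r$ is the distance to a convex set. By Clairaut's relation \cite{AB16}, the $\E^k$--coordinate moves along a line with speed proportional to $e^{-2r}$.

\section{Truncating and plugging a cusp}\label{s:cusp}

We fix one cusp and drop the index $i$. Let $g$ be the metric of $X$, and write $B=\{b\le0\}$ for a Busemann function $b$. By \cite{HI}, $b$ is $C^2$ and
\begin{equation}\label{e:bus}
g-db^2\le\Hess b\le a(g-db^2).
\end{equation}
So the gradient flow from $\partial B$ to $\{b=-\tau\}$ multiplies lengths by factors in $[e^{-a\tau},e^{-\tau}]$.

\subsection{Cross-sections}
The shell $\{-\tau-1\le b\le0\}$ is $P$--cocompact. On it we can approximate $b$ in $C^2$ by a smooth $P$--invariant function $\beta$. We call $\Sigma=\{\beta=-\tau\}$ a \emph{cross-section at depth $\tau$}. The flow identifies it equivariantly with $\{b=-\tau\}$, by a map whose bilipschitz constant tends to $1$ as $\beta\to b$. In symmetric spaces we take $\beta=b$.

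\begin{lemma}\label{l:section}
Let $\Lambda'>\Lambda$. If $\beta$ is close enough to $b$, then $\Sigma$ is CAT$(\Lambda')$ and has curvature at least $-a^2$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{e:bus} and the Gauss equation. For $\Lambda=\max\{1,a^2-1\}$, the upper bound follows from \eqref{e:bus} and Fact \ref{facts}(\ref{f:gauss}).

In the remaining cases $\Sigma$ is a generalized Heisenberg group \cite{BTV,CDKR}. Its Lie algebra is $\mathfrak v\oplus\mathfrak z$, with $\langle[U,V],Z\rangle=2\langle j_ZU,V\rangle$ and $j_Z^2=-|Z|^2$. Moreover, if $Z\perp Z'$ then $j_{Z'}j_ZU=j_{Z''}U$ for some $Z''$ of norm $|Z||Z'|$.

Any plane has an orthonormal basis $U+Z$, $V+Z'$ with $U\perp V$ and $Z\perp Z'$. Put $p=|Z||Z'|$ and $q=\frac12|[U,V]|\le|U||V|$, so that $p+q\le1$. The curvature formula for left-invariant metrics gives the sectional curvature as
\begin{align*}
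-3q^2+|Z|^2|V|^2+|Z'|^2|U|^2-6\langle j_ZU,j_{Z'}V\rangle
&\le1-p^2-4q^2+6pq\\
&=1+\tfrac5{11}(p+q)^2-\tfrac1{11}(4p-7q)^2.
\end{align*}
This is at most $16/11$. In the complex case $\dim\mathfrak z=1$, so $p=0$ and the curvature is at most $1$.

By Fact \ref{facts}(\ref{f:sys}) it remains to exclude closed geodesics. Let $(x(t),z(t))$ be a geodesic from the identity in exponential coordinates, with left-invariant velocity $V(t)+Z$. Then $Z$ is constant, $V'=2j_ZV$, $x'=V$ and $z'=Z+\frac12[x,V]$. If $Z=0$ the geodesic is a line. Otherwise
\[\langle z',Z\rangle=|Z|^2+\tfrac12\langle V(t)-V(0),V(t)\rangle>0,\]
since $|V|$ is constant. In neither case does it close.
\end{proof}

\subsection{Attaching a collar}
The next lemma is a smooth relative of Kosovskii's gluing theorem \cite{Ko}.

\begin{lemma}\label{l:crease}
Let $dt^2+g_t$ be a continuous $P$--invariant metric on $(-t_0,t_0)\times\Sigma$, smooth and negatively curved on each of the sides $t\le0$ and $t\ge0$. Suppose the forms $A_\pm=\frac12\partial_tg_t|_{0^\pm}$ satisfy $A_+>A_->0$. Then an invariant change in an arbitrarily small neighborhood of $t=0$ makes the metric smooth and negatively curved.
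\end{lemma}

\begin{proof}
Let $m$ be a smooth even bump function on $[-1,1]$ of integral one, increasing on $[-1,0]$. Convolve $g_t$ in $t$ with $m_\delta(t)=m(t/\delta)/\delta$, and use a fixed cutoff to return to $g_t$ away from $0$. Call the result $\hat g_t$, and let $\delta\to0$. All estimates are uniform by cocompactness.

For $|t|\ge\delta$, the $2$--jet changes by $o(1)$. For $|t|\le\delta$, put $s=\int_{-\infty}^tm_\delta$. Up to $o(1)$, we have $\hat g_t=g_0$ and
\[\tfrac12\hat g_t'=(1-s)A_-+sA_+,\qquad \hat g_t''=2m_\delta(t)(A_+-A_-)+(1-s)g_{0^-}''+sg_{0^+}''.\]
The first two relations may be differentiated along $\Sigma$.

Since $(1-s)A_-+sA_+\ge A_->0$, the Gauss equation shows that planes tangent to $\Sigma$ have curvature bounded above by a negative constant. The form $\hat g_t''$ enters the curvature tensor only through a summand $-\frac12\hat g_t''(x,x)$ in $R(x,\partial_t,\partial_t,x)$, and everything else is bounded. So there is a constant $C$ such that all curvatures are negative where $m_\delta(t)\ge C$.

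Where $m_\delta(t)\le C$, the number $s$ is within $C\delta$ of $0$ or $1$. There the curvature is at most that of one of the two sides, plus $o(1)$.
\end{proof}

We now make the cross-section more concave by a conformal change. Changes of this kind are used to improve curvature bounds in \cite{LS}.

\begin{proposition}\label{p:collar}
Fix $\tau>0$ and $\mu<e^\tau$, and let $\beta$ be close enough to $b$. Put $h=\lambda^2g|_\Sigma$, where $\lambda>0$. Suppose that $dr^2+f(r)^2h$ is negatively curved on the collar $(r_0,r_1]\times\Sigma$, and that $0<\lambda f'(r_1)\le\mu$.

Cut $B$ along $\Sigma$, discard the deep part, and attach the collar along $r=r_1$. The result has a smooth negatively curved $P$--invariant metric. It equals $g$ near $\partial B$. On the collar it is a constant multiple of the given metric, except arbitrarily near $r=r_1$.
\end{proposition}

\begin{proof}
Since $\mu<e^\tau$, there is a smooth function $\omega\ge1$ of one variable with $\omega=1$ near $0$, $\omega+\omega'>0$ and $\omega(-\tau)>\mu$. Let $\varphi(0)=0$ and $\varphi'=\omega-1$. Consider a plane on which $|db|^2=u\in[0,1]$. By \eqref{e:bus} and the formula for a conformal change, its curvature in $e^{2\varphi(b)}g$, multiplied by $e^{2\varphi}$, is at most
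\[-1-\varphi'(2-u)-\varphi''u-\varphi'^2(1-u)=-(1-u)\omega^2-u(\omega+\omega')<0.\]
Put $\varrho=e^{\varphi(-\tau)}$. The principal curvatures of $\{b=-\tau\}$ in this metric are at least $\omega(-\tau)/\varrho>\mu/\varrho$. These strict inequalities persist for $e^{2\varphi(\beta)}g$ and $\Sigma$.

Scale the collar so that its boundary metric is $\varrho^2g|_\Sigma$. Its principal curvatures are then $\lambda f'(r_1)/\varrho\le\mu/\varrho$. Apply Lemma \ref{l:crease} in normal coordinates.
\end{proof}

\subsection{Plugs}
Suppose $\ell(N)>0$. Then $N$ acts freely on $\Sigma$, and $Q$ acts geometrically on $L=(\Sigma/N,h)$.

\begin{definition}
A \emph{plug} is a proper, locally CAT$(0)$ length space $\Pi$ with a proper isometric $Q$--action, such that:
\begin{enumerate}
\item $\Pi$ contains $(r_0,r_1]\times L$ as an open subset, equivariantly, with a metric as in Proposition \ref{p:collar}.
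\item $\Pi$ deformation retracts onto a closed, invariant, locally convex subset which is CAT$(0)$. This subset is the \emph{core}.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:assemble}
Suppose a plug $\Pi_i$ is given for each cusp. Then $K$ acts freely on $X$, and $\bG$ acts properly on a proper CAT$(0)$ space $Y$. This space is obtained from the truncated $X/K$ by attaching disjoint rescaled copies of the plugs. The stabilizer of $\Pi_i$ is an isomorphic image of $Q_i$, and the cores are convex. Moreover:
\begin{enumerate}
\item If the plugs are locally CAT$(-\kappa')$ for some $\kappa'>0$, then $Y$ is CAT$(-\kappa)$ for some $\kappa>0$.
\item Suppose the plugs are cocompact, the cores are Euclidean, and each point off the cores has a neighborhood with a negative upper curvature bound. Then $Y$ has isolated flats.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:collar} equivariantly to all horoballs. This gives a simply connected $\Gamma$--manifold $X'$, whose curvature is bounded above by a negative constant near each point. Because $N_i$ acts freely, the collar with its $P_i$--action and its quotient with its $Q_i$--action define the same orbispace. So we can glue the orbispaces $X'/\Gamma$ and $\Pi_i/Q_i$ along the collars.

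The result is complete, Hausdorff and locally CAT$(0)$, with finite local groups. The plugs are contractible, so by van Kampen's theorem its fundamental group is $\bG$. Let $Y$ be its development, given by Fact \ref{facts}(\ref{f:dev}). It is complete and locally compact, hence proper, and the action is proper. Local groups inject, so $K$ acts freely on $X'$. It therefore acts freely on $X$, since an isometry fixing a point of a horoball and preserving that horoball fixes a geodesic running out of it.

The plug $\Pi_i$ covers a component of its preimage in $Y$, with deck group $\ker(Q_i\to\bG)$. On the core this map is a local isometry, hence an isometric embedding \cite[II.4.14]{BH}. So every deck transformation fixes the core pointwise, and is trivial.

Part (1) follows from the Cartan--Hadamard theorem, because the rest of $Y$ is cocompact and negatively curved. In part (2), every flat of dimension at least two lies in a core, and distinct cores are a definite distance apart. This gives isolated flats in the sense of \cite{HK}.
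\end{proof}

\section{The first metric construction and proof of Theorem \ref{t:main}}\label{s:first}

Suppose $\ell(N)>\ell_X$. Taking $\lambda$ and $e^\tau$ close to $\sqrt\Lambda$, we can arrange that
\[\sqrt\Lambda<\lambda<e^\tau,\qquad\lambda e^{-a\tau}\ell(N)>2\pi.\]
Choose $r_1>0$ with $\mu=\lambda\cosh r_1<e^\tau$, and then choose $\beta$ close to $b$. By Lemma \ref{l:section} and Fact \ref{facts}(\ref{f:sys}), $L$ is CAT$(1)$. By \eqref{e:warp}, Proposition \ref{p:collar} applies with $f=\sinh r$.

\subsection{A model for the core}

\begin{lemma}\label{l:core}
There is a simply connected Lie group $S$, with a left-invariant metric, that has the following property. For every $\epsilon>0$ there are a proper action of $Q$ on $S$, by compositions of left translations and isometric automorphisms, and a smooth equivariant map $F\colon L\to S$ such that $\theta=F^{-1}dF$ has $C^2$--norm less than $\epsilon$. We may make either of the following choices.
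\begin{enumerate}
\item[(a)] If $Q$ is virtually $\Z^k$, with $k\ge0$, then $S=\E^k$ and the action is cocompact.
\item[(b)] If $Q$ is infinite, then $S$ has curvature at most $-1$, and $Q$ preserves a Busemann function.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), let $U=S=\E^k$, with any geometric action of $Q$.

In case (b), take a torsion-free nilpotent normal subgroup $Q_0$ of finite index $q$. It embeds in a group $UT(d,\Z)$ of unitriangular matrices \cite[Chapter 5]{Se}. So $Q$ embeds in the wreath product $Q_0\wr(Q/Q_0)$, and hence discretely in $U\rtimes\mathrm{Sym}(q)$, where $U=UT(d,\R)^q$.

The grading by superdiagonals defines dilations of $U$ that commute with $\mathrm{Sym}(q)$. Let $S=U\rtimes\R$ be the corresponding extension. Choose a $\mathrm{Sym}(q)$--invariant inner product on its Lie algebra in which $\R$ and the layers are orthogonal. Scaling up $U$ makes the brackets within $U$ as small as we like. The curvature is then close to that of the metric $dt^2+\sum_je^{2jt}g_j$ with flat $g_j$, so it is negative. (This is Heintze's construction \cite{He}; compare \cite{BK}.) Rescale so that the curvature is at most $-1$. The $\R$--coordinate is an invariant Busemann function.

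In both cases $U$ is an affine space, of vectors or of matrices, on which $Q$ acts by affine maps. Choose a smooth compactly supported $\phi\ge0$ on $L$ with $\sum_{\gamma\in Q}\phi(\gamma^{-1}x)=1$. Then $F(x)=\sum_\gamma\phi(\gamma^{-1}x)\,\gamma\cdot1$ is an equivariant map to $U$. Compose $F$ with a contracting dilation, and conjugate the action by it. This makes $\theta$ as small as we like, uniformly since $L/Q$ is compact.
\end{proof}

The map $F$ is proper. We take $\epsilon$ small enough that $|\nabla dF|\le1$.

\subsection{A locally compact convex set}
The space
\[Z=[0,\infty)\times_{\cosh r}S\times_{\sinh r}L\]
is CAT$(0)$ by Proposition \ref{p:warp}. It is CAT$(-1)$ in case (b), and in case (a) if $k\le1$. When $Q$ is infinite it is not locally compact along $r=0$. In coordinates $(r,w,x)$, put
\[G(w,x)=\tfrac14\Big(\sqrt{1+d(w,F(x))^2}-1\Big),\qquad\psi=\log\tanh r+G.\]
Fix $r_2=r_1/2$, and let $\Omega=\{r=0\}\cup\{\psi\le\log\tanh r_2\}$. This set lies in $\{r\le r_2\}$, and reaches $r=r_2$ exactly where $w=F(x)$.

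\begin{lemma}\label{l:convex}
On $\{r>0\}$, the Hessian of $\psi$ is positive definite on $\ker d\psi$. The set $\Omega$ is closed, convex and proper.
\end{lemma}

\begin{proof}
The function $\sqrt{1+d^2}$ on $S\times S$ is smooth, convex, and $1$--Lipschitz in each variable. So in the product metric on $S\times L$, a vector $(\dot w,\dot x)$ satisfies
\[\Hess G\ge-\tfrac14|\dot x|^2,\qquad|dG(\dot w)|\le\tfrac14|\dot w|.\]
Put $l=\log\tanh r$. Along a geodesic of $Z$ with $r>0$, the geodesic equations give
\begin{gather*}
\ddot l=|\dot w|^2+|\dot x|^2-(\sinh^2r+\cosh^2r)\,\dot l^2,\\
\nabla_t\dot w=-2\sinh^2r\;\dot l\,\dot w,\qquad\nabla_t\dot x=-2\cosh^2r\;\dot l\,\dot x.
\end{gather*}
Write $p=dG(\dot w)$ and $q=dG(\dot x)$. Where $\dot\psi=0$ we have $\dot l=-p-q$, and hence
\[\ddot\psi=|\dot w|^2+|\dot x|^2+\Hess G+q^2-p^2\ge\tfrac{15}{16}|\dot w|^2+\tfrac34|\dot x|^2.\]
The right side is positive, since $d\psi(\partial_r)\ne0$.

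So $\psi$ has no interior local maximum on a geodesic arc in $\{r>0\}$. If such an arc ends on $\{r=0\}$, then $x$ is constant along it, since otherwise it could be shortened. Thus $\psi\to-\infty$ at that end. It follows that $\Omega$ is convex. It is clearly closed.

On a bounded subset of $\Omega$, the coordinate $w$ stays in a compact set. Given $\eta>0$, the points with $r\le\eta$ lie within $\eta$ of a compact subset of $\{r=0\}$. On the points with $r\ge\eta$ the function $G$ is bounded, so $x$ stays in a compact set because $F$ is proper. Bounded subsets are therefore totally bounded.
\end{proof}

\subsection{Untwisting}
Use the coordinate $v=F(x)^{-1}w$ in place of $w$. Then $Q$ acts on $v$ by isometric automorphisms, and $G$ depends only on $v$. On $\Omega\cap\{r\ge r_2/4\}$, the coordinate $v$ lies in a compact set independent of $\epsilon$. Choose a smooth cutoff $\chi(r)$, equal to $1$ for $r\le r_2/3$ and to $0$ for $r\ge r_2/2$. Give $\Omega$ the $Q$--invariant metric
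\begin{equation}\label{e:untwist}
dr^2+\cosh^2r\,\big|v^{-1}dv+\chi(r)\Ad(v^{-1})\theta\big|^2+\sinh^2r\,h.
\end{equation}
For $r\le r_2/3$ this is the metric of $Z$.

Near $\Omega\cap\{r\ge r_2/4\}$, the metric \eqref{e:untwist} converges uniformly in $C^2$, as $\epsilon\to0$, to the warped product obtained by setting $\theta=0$. That warped product has curvature at most $-\tanh^2r$, by \eqref{e:warp}. In it the boundary of $\Omega$ is strictly convex, by the computation of Lemma \ref{l:convex} with $F$ constant. Fix $\epsilon$ so small that \eqref{e:untwist} also has negative curvature and strictly convex boundary on this region.

For $r>r_2/2$, the metric is exactly a warped product. So $\{v=1\}$ is totally geodesic there, with metric $dr^2+\sinh^2r\,h$. Attach the rest of this submanifold to $\Omega$, setting
\[\Pi=\Omega\cup\{v=1,\ r_2\le r\le r_1\}.\]
Near a point with $r=r_2$, we have glued two negatively curved spaces, $\Omega$ and $\{v=1\}$, along the common locally convex subset $\{v=1,\ r\le r_2\}$. By Reshetnyak's theorem, $\Pi$ has a negative upper curvature bound there.

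Decreasing $r$, with $w$ and $x$ fixed, retracts $\Pi$ onto $S$. Every point moves a bounded distance. The $Q$--action is proper because it is proper on $S$. Thus $\Pi$ is a plug with core $S$. Each point off the core has a neighborhood with a negative upper curvature bound. If $Z$ is CAT$(-1)$, then $\Pi$ has a uniform negative upper bound, because $\{r\ge r_2/4\}$ is cocompact. In case (a), $\Pi$ is cocompact.

In case (b) we shrink the core. Let $\xi$ be the center of the invariant Busemann function. The union $A$ of the rays from $Q\cdot1$ to $\xi$ is quasiconvex. Let $W$ be a closed neighborhood of its convex hull, of radius so large that $w\in W$ throughout $\Pi\cap\{r\ge r_2/8\}$. By Fact \ref{facts}(\ref{f:hull}), $W$ lies within a bounded distance of $A$.

The set $\{w\in W\}$ is convex in $Z$, since nearest point projection to $W$ induces a $1$--Lipschitz retraction onto it. Replace $\Pi$ by $\Pi\cap\{w\in W\}$. This is a plug with core $W$ and the same curvature bounds.

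\subsection{Proof of Theorem \ref{t:main}}
If every $Q_i$ is virtually abelian, use plugs of type (a). Proposition \ref{p:assemble} gives a geometric action on a CAT$(0)$ space with isolated flats. If all the ranks are at most one, this space is CAT$(-1)$ after rescaling.

For (1), use type (a) when $Q_i$ is finite and type (b) otherwise. After rescaling, $Y$ is CAT$(-1)$. Consider a plug $\Pi$ of type (b). Its core is convex in $Y$, so the Busemann function of $W$ at $\xi$ extends to a Busemann function $b_\xi$ of $Y$, which is $Q$--invariant. The frontier of $\Pi$ in $Y$ is $Q$--cocompact, so $b_\xi$ is bounded on it.

A deep enough horoball $\{b_\xi\le-t\}$ is connected, meets $\Pi$, and misses its frontier. It therefore lies in $\Pi$, and its translates are disjoint. Since $\Pi$ lies within a bounded distance of $A$, the group $Q$ is cocompact on $\Pi\cap\{b_\xi\ge-t\}$, and $\Pi/Q$ is quasi-isometric to a ray. So the action on $Y$ is geometrically finite, with the stated peripheral subgroups.

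Proposition \ref{p:assemble} also shows that the $Q_i$ embed, and the metric near $X_0/K$ has not been changed. Finally, a virtually nilpotent subgroup of a CAT$(0)$ group is virtually abelian \cite[II.7.8]{BH}, and a CAT$(-1)$ group contains no $\Z^2$. This gives the converses in (2) and (3).\qed

\section{The second metric construction and proof of Theorem \ref{t:dim}}\label{s:second}

Now $Q$ is virtually $\Z^k$. We collapse the fibers of a submersion $L\to\E^k$, whose geometry must be controlled independently of $N$.

\subsection{Fibering the cross-section}
The use of harmonic forms here follows Yamaguchi \cite{Ya}.

\begin{lemma}\label{l:harmonic}
Given $\epsilon>0$, there are $\ell'$, a depth $\tau$ and a cross-section $\Sigma$ with the following property, for $\lambda=e^\tau/3$. If $\ell(N)>\ell'$ and $Q$ is virtually $\Z^k$, then $L$ is CAT$(\epsilon^2)$. Moreover, there are a geometric action of $Q$ on $\E^k$ and a smooth equivariant map $F\colon L\to\E^k$ with
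\begin{equation}\label{e:F}
\tfrac12|e|\le|dF^*e|\le2|e|\quad\text{for all }e\in\E^k,\qquad|\nabla dF|\le\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Fix a torsion-free nilpotent normal subgroup $P_0$ of finite index in $P$. Take any geometric action of $Q$ on $\E^k$. The image of $P_0$ is a nilpotent crystallographic group. Its linear parts are both unipotent and orthogonal, so it consists of translations.

Represent the resulting homomorphism $P_0\to\R^k$ by a harmonic $1$--form on the closed manifold $\Sigma/P_0$. The primitives $\Sigma\to\E^k$ of this form make up an affine space, on which the finite group $P/P_0$ acts. A fixed point is a $P$--equivariant harmonic map $F$, and it descends to $L$.

By Lemma \ref{l:section}, the curvature and injectivity radius of $g|_\Sigma$ can be bounded in terms of $a$ alone. Harmonic coordinates \cite{JK} and the Schauder estimate then give, for each linear functional $e$ and $u=e\circ F$,
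\[|\nabla^2u|\le C\sup|du|,\qquad C=C(n,a).\]
The function $|du|$ is $P_0$--invariant, and the diameter of $\Sigma/P_0$ is $O(e^{-\tau})$. So for $\tau$ large, independently of $N$, we have $\sup|du|\le2\inf|du|$.

Now pass to $h=\lambda^2g|_\Sigma$. Replace the Euclidean structure on $\E^k$ by the one in which $|e|^2$ is the mean of $|du|_h^2$ over $\Sigma/P_0$. This is $Q$--invariant. It gives the first part of \eqref{e:F}, and $|\nabla dF|\le2C/\lambda$. Choose $\tau$ so large that $2C/\lambda\le\epsilon$ and $(\Sigma,h)$ is CAT$(\epsilon^2)$. Then choose $\ell'$ so that Fact \ref{facts}(\ref{f:sys}) applies to $L$.
\end{proof}

The map $F$ is a proper submersion, so it is a fiber bundle with compact connected fibers. Fix a smooth $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,\frac14]$ and vanishes exactly on $[\frac12,\infty)$. On $(0,1]\times L$ put
\begin{equation}\label{e:g0}
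g_0=dr^2+(e^r-1)^2h+\delta^2\chi(r)^2e^{2r}|dF|^2.
\end{equation}
The completion $\Pi$ of $g_0$ is the mapping cylinder of $F$. The added set $\{r=0\}$ is $\E^k$, scaled by $\delta$. Both warping functions have positive first and second derivatives at $r=0$, and this is what absorbs the twisting.

\begin{proposition}\label{p:second}
There are absolute constants $\delta,\epsilon,\kappa>0$ with the following property. If $L$ is CAT$(\epsilon^2)$ and \eqref{e:F} holds, then $g_0$ has curvature at most $-\kappa$, and $\Pi$ is locally CAT$(0)$. If $k\le1$, then $\Pi$ is locally CAT$(-\kappa)$.
\end{proposition}

We prove this by approximating $g_0$, near one fiber, by metrics that are true warped products near their singular sets. In the next two subsections, $c$ and $C$ denote positive constants independent of $\delta$, $\epsilon$ and the parameter $\eta$ introduced below.

\subsection{Curvature of the approximating metrics}
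Fix $w_0\in\E^k$, and let $T=F^{-1}(w_0)$, with induced metric $h_T$. By \eqref{e:F} its second fundamental form has norm at most $2\epsilon$. So $T$ is CAT$(5\epsilon^2)$, by Fact \ref{facts}(\ref{f:gauss}).

Let $M$ be the preimage under $F$ of a small open ball $D$ about $w_0$, and let $\pi\colon M\to T$ be nearest point projection. Along $T$, the Hessian of $\pi$ is bounded by a multiple of the second fundamental form. So for $D$ small, $|\nabla d\pi|\le C\epsilon$, and $(\pi,F)\colon M\to T\times D$ is a diffeomorphism whose derivative and inverse derivative are bounded by $C$.

Fix a smooth function $\zeta$ vanishing on $(-\infty,-1]$, such that $\zeta''$ is even, has integral one, is positive exactly on $(-1,1)$, and is increasing on $[-1,0]$. Then $\zeta(s)=s$ for $s\ge1$, and $\zeta'\ge\frac12$ for $s\ge0$. Also $\zeta\le2\zeta'$ on $[-1,1]$, and $\zeta'\le C\zeta''$ on $[-1,\frac12]$. For small $\eta>0$ put
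\[f_1=e^{\eta\zeta(r/\eta)}-1,\qquad f_2=\delta\chi(r/\eta)\sinh(r+2\eta),\qquad f_3=\delta\chi(r)e^r,\]
and define a smooth metric on $(-2\eta,1]\times M$ by
\[g_\eta=dr^2+f_1^2h+f_2^2\pi^*h_T+f_3^2|dF|^2.\]
It equals $g_0$ for $r\ge\eta$. For $r\le-\eta$ we have $f_1=0$. There $g_\eta$ is part of the warped product in Proposition \ref{p:warp}(2), with factor $(T,\delta^2h_T)$ and radial coordinate $r+2\eta$. This factor is CAT$(1)$ when $5\epsilon^2\le\delta^2$.

\begin{lemma}\label{l:curv}
If $\delta$ is small, and $\epsilon$ is small compared with $\delta$, then $g_\eta$ has curvature at most $-\kappa$, for an absolute constant $\kappa\in(0,1]$.
\end{lemma}

\begin{proof}
For $r\le-\eta$ this follows from \eqref{e:warp}. So let $r>-\eta$, and write $f=f_1$. The properties of $\zeta$ give
\begin{equation}\label{e:f}
f\le2\eta f',\quad f''\ge cf'/\eta\quad(r\le\eta/2);\qquad c\le f'\le C,\quad f''\ge c\quad(r\ge\eta/4).
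\end{equation}
Call the index $2$ \emph{negligible} when $r\ge\eta/4$, and the index $3$ negligible when $r\ge\frac14$. Call all other indices \emph{active}. The definitions and \eqref{e:f} give
\begin{equation}\label{e:index}
\begin{aligned}
&|f_j|\le C\delta f,\quad|f_j'|\le C\delta f',\quad|f_j''|\le C\delta f''&&\text{for $j$ negligible},\\
&c\le f_j'/f_j\le Cf'/f,\quad f_j''/f_j\ge c&&\text{for $j$ active}.
\end{aligned}
\end{equation}

Let $\pi_1=\mathrm{id}$, $\pi_2=\pi$ and $\pi_3=F$. These maps embed $g_\eta$ isometrically in the warped product $I\times_{f_1}M\times_{f_2}T\times_{f_3}\E^k$. We omit a factor whose warping function vanishes; at the two values of $r$ where this begins, the conclusion follows by continuity. For $x\in TM$ write $x_j=d\pi_j(x)$. Any tangent plane has a basis $V=\alpha\partial_r+x$, $V'=y$, where $x\perp y$ and $|y|=1$ in the metric $h$. In the notation of \eqref{e:warp},
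\[D_{11}=|x|^2,\qquad D_{1j}=|x|^2|y_j|^2+|x_j|^2\quad(j=2,3).\]

\emph{Step 1: the ambient curvature.} Summing over active indices only, put
\[\M=\alpha^2\sum_if_if_i''|y_i|^2+\sum_{i\le j}f_if_i'f_jf_j'D_{ij}.\]
Since $d\pi$ and $dF$ are bounded, replacing an index by $1$ in $|y_i|^2$ or $D_{ij}$ gives an upper bound for it, up to a factor $C$. By \eqref{e:index}, the terms of \eqref{e:warp} omitted from $\M$, apart from those with a factor $K_i$, therefore total at most $C\delta^2\M$. In the same way, $|V\wedge V'|^2\le C\M$.

The term with $K_1$ is at most $\epsilon^2f^2|x|^2$. The term with $K_2$ is at most $C\epsilon^2f^2|x|^2$ if the index $2$ is negligible. If it is active, then $f_2'\ge\delta$, and this term is at most $5(\epsilon/\delta)^2\M$.

\emph{Step 2: the second fundamental form.} The vector $\II(V,V)$ is the normal part of the vector with components
\[n_j=2\alpha\frac{f_j'}{f_j}x_j+\nabla d\pi_j(x,x).\]
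So its length is at most that of $(n_j-z_j)_j$, for any $z\in TM$. Choose $z$ so that $z_j=n_j$ for each active $j\ne1$. By \eqref{e:index} we can do this with $|z|\le C(|\alpha||x|f'/f+\epsilon|x|^2)$. Estimating the first component and the negligible ones, we get
\begin{equation}\label{e:crude}
|\II(V,V)|\le C\big(f'|\alpha||x|+\epsilon f|x|^2\big),\qquad|\II(V',V')|\le C\epsilon f.
\end{equation}
For $\eta/2<r\le\frac14$ there is a better bound. Here $f_2=0$. Take $z=n_1+z'$, where $z'$ is the shortest vector with $dF(z')=n_3-dF(n_1)$. Only the first component survives, and it has length $f|z'|$. Hence
\begin{equation}\label{e:fine}
|\II(V,V)|\le C\big(|\alpha||x_3|+\epsilon f|x|^2\big).
\end{equation}

\emph{Step 3: comparison.} Put $\mathcal E=|\II(V,V)||\II(V',V')|+\epsilon^2f^2|x|^2$. We claim that $\mathcal E\le C(\epsilon/\delta)\M$. There are three ranges.

First let $-\eta<r\le\eta/2$. If the index $2$ is active, then $f_jf_j'\ge\delta^2\eta$ for $j=2,3$, and $|y_2|^2+|y_3|^2\ge c$. If it is negligible, then $ff'\ge c\eta$. In either case, \eqref{e:f} and \eqref{e:crude} give
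\[\M\ge cff'\big(\alpha^2/\eta+\delta^2\eta|x|^2\big),\qquad\mathcal E\le Cff'\big(\epsilon|\alpha||x|+\epsilon^2\eta|x|^2\big).\]
Next let $\eta/2<r\le\frac14$. Then \eqref{e:f} and \eqref{e:fine} give
\[\M\ge cf\big(\alpha^2+\delta^2|x_3|^2\big)+cf^2|x|^2,\qquad\mathcal E\le C\epsilon f|\alpha||x_3|+C\epsilon^2f^2|x|^2.\]
Finally, for $r>\frac14$ we have $\M\ge c(\alpha^2+|x|^2)$ and $\mathcal E\le C\epsilon(\alpha^2+|x|^2)$. In each range the claim follows from the arithmetic--geometric mean inequality.

The Gauss equation now gives, for $g_\eta$,
\[R(V,V',V',V)\le-(1-C\delta^2-C\epsilon/\delta)\M\le-\tfrac12\M\le-c|V\wedge V'|^2.\qedhere\]
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{p:second}]
Fix $\delta$ and $\epsilon$ as in Lemma \ref{l:curv}. Since $w_0$ and $\eta$ are arbitrary, $g_0$ has curvature at most $-\kappa$. It remains to treat the point $w_0$ of $\{r=0\}$. Put $\kappa_0=\kappa$ if $k\le1$, and $\kappa_0=0$ otherwise. By Lemma \ref{l:curv} and Proposition \ref{p:warp}(2), the space obtained from $g_\eta$ by completing along $r=-2\eta$ is locally CAT$(-\kappa_0)$.

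We need a convex neighborhood whose size does not depend on $\eta$. Write $w=F(x)$ and
\[\Psi=e^r+|w-w_0|^2.\]
Let $C'$ denote constants that may depend on $\delta$, but not on $\eta$. Consider a unit speed geodesic of $g_\eta$ in $\{-2\eta<r<\frac14\}$, with velocity $V=\alpha\partial_r+x$. By \eqref{e:index},
\[\Hess r=\sum_jf_jf_j'\,\pi_j^*h_j\ge c(g_\eta-dr^2),\]
where $h_j$ is the metric of the $j$th factor. So $(e^r)''\ge c$.

We also have $\ddot w+2\dot r\dot w=\nu_3$, where $\nu=\II(V,V)$, and $\nu=0$ for $r<-\eta$. Pair $\nu$ with a tangent vector $z$ such that $dF(z)=\nu_3$ and $|z|\le2|\nu_3|$. Since $\nu$ is normal, this gives $|\nu_3|\le C'(f_1+f_2)|\nu|$, with $|\nu|$ measured in the ambient metric. As $V$ is a unit vector, $(f_1+f_2)|x|\le C'$. So \eqref{e:crude} gives $|\nu_3|\le C'$, and hence $|\ddot w|\le C'$. Therefore
\[\Psi''\ge c-C'|w-w_0|.\]

Thus $\Psi$ is convex along such geodesics when $w$ is in a fixed small ball about $w_0$. It is also convex along geodesics within the singular set, which are straight lines. Where a geodesic enters or leaves the singular set, $e^r$ has a minimum and $w$ is $C^1$, by Proposition \ref{p:warp}(2). So $\Psi$ is convex there too.

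It follows that for a fixed small $\sigma>0$ and all small $\eta$, the set $O_\eta=\{\Psi\le1+\sigma\}$ is compact and locally convex. It is contractible, since decreasing $r$ retracts it onto a Euclidean ball. By the Cartan--Hadamard theorem it is CAT$(-\kappa_0)$.

The metrics $g_\eta$ and $g_0$ agree for $r\ge\eta$, and both dominate $dr^2+\delta^2e^{-4\eta}|dw|^2$. Given a path, consider the portion between its first and last visits to $\{r\le\eta\}$, and let $\Delta w$ be the change in $w$. In either metric, this portion has length at least $\delta|\Delta w|-O(\eta)$. In either metric, it can be replaced by a path through the singular set of length $\delta|\Delta w|+O(\eta)$.

So on a small ball about $w_0$ in $\Pi$, distances between points with $r>0$ are limits of distances in $O_\eta$. The four-point CAT$(-\kappa_0)$ condition \cite[II.1.11]{BH} passes to this limit, and by density to the whole ball. Hence a smaller ball is CAT$(-\kappa_0)$.
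\end{proof}

\subsection{Proof of Theorem \ref{t:dim}}
For each cusp, apply Lemma \ref{l:harmonic} with the $\epsilon$ of Proposition \ref{p:second}, and let $\ell'$ be the largest of the resulting bounds. Near $r=1$ the metric \eqref{e:g0} is $dr^2+f^2h$ with $f=e^r-1$. Since $\lambda f'(1)=e^{\tau+1}/3<e^\tau$, Proposition \ref{p:collar} applies, for a cross-section chosen independently of $N$.

The space $\Pi$ is proper and $Q$--cocompact, and it retracts onto $\{r=0\}$. Near that set, projection onto it does not increase length, so it is locally convex. By Proposition \ref{p:second}, $\Pi$ is a plug with core $\E^k$.

Apply Proposition \ref{p:assemble}. The complement of the cores in $Y$ is equivariantly diffeomorphic to $X/K$, because each deep cusp has been replaced by a copy of $(0,1]\times L$. Its metric is Riemannian, and its completion is $Y$. The cross-sections, the scaling factors and the smoothing do not depend on the $N_i$, so neither does the curvature bound. Statements (1)--(3) follow.\qed

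\section{Further questions}\label{s:questions}

We have not answered the questions of Fujiwara and Manning for arbitrary CAT$(-1)$ or CAT$(0)$ spaces. Section \ref{s:cusp} uses both the smooth structure of the horoballs and the lower curvature bound.

\begin{question}
Let $\Gamma$ be relatively CAT$(-1)$, or CAT$(0)$ with isolated flats. Is every sufficiently long filling with finite $Q_i$ a CAT$(0)$ group?
\end{question}

Some length hypothesis appears to be necessary. The preprint \cite{OAI} announces a torsion-free hyperbolic group $H=\langle S\mid r_1,\dots,r_p\rangle$ that is not CAT$(0)$. After taking roots and discarding repetitions, we may assume that the $r_i$ generate pairwise nonconjugate maximal cyclic subgroups of the free group. Then $\langle S,t_1,\dots,t_p\mid[t_i,r_i]\rangle$ is a limit group, so it is CAT$(0)$ with isolated flats \cite{AlBe}. Killing its peripheral subgroups $\langle r_i,t_i\rangle$ gives $H$. Granting \cite{OAI}, Questions 6.1 and 6.2 of \cite{FM}, which impose no length condition, therefore have negative answers. None of our theorems depends on this.

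Remark \ref{r:sharp} shows that our constant is sharp only in the real hyperbolic case, and the bound in Theorem \ref{t:dim} depends on the shapes of the cusps.

\begin{question}
Can $\ell_X$ be replaced by $2\pi$ for every $X$? Does Theorem \ref{t:dim} hold with $\ell'=\ell_X$?
\end{question}

\end{document}
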